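\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf Mean curvature flow with a static or dynamic contact angle as a limit of the Allen--Cahn model with wall energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Allen--Cahn equation in a smooth bounded domain of $\R^n$, $n\ge2$, with a nonlinear boundary reaction that comes from a wall energy. We prove that its solutions converge, for all times, to the level set flow by mean curvature with a contact angle condition. No regularity of the limit and no convergence of the energy is assumed. Without friction on the wall, we obtain Young's law for a general wall energy in the partial wetting range. With friction, and for the standard wall energy, we obtain a dynamic contact angle law, and we prove a comparison principle for this law in curved domains.
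\end{abstract}

\noindent{\small\bf MSC:} 35B25; 35D40; 35K61; 53E10

\section{Introduction}

There are two usual ways to describe a phase boundary that meets the wall of its container. One is a hypersurface that moves by mean curvature and obeys a contact angle condition. The other is a thin transition layer of an Allen--Cahn solution, on which the wall acts through a reaction term. Owen and Sternberg \cite{OS} derived the first description from the second by formal asymptotics. The rigorous results known to us either stop at the first singularity or rest on an unverified hypothesis on the solutions. Our aim is to remove both restrictions.

\subsection{Sharp interface model}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary, and let $\nu$ be its \emph{inward} unit normal. Given $\kappa\ge0$ and $\alpha\in(-1,1)$, we consider
\begin{equation}\label{MC}
\left\{\begin{aligned}
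&\phi_t=|D\phi|\operatorname{div}\frac{D\phi}{|D\phi|} &&\text{in }\Omega\times(0,\infty),\\
&\kappa\phi_t=\partial_\nu\phi-\alpha|D\phi| &&\text{on }\partial\Omega\times(0,\infty),
\end{aligned}\right.
\end{equation}
with initial data
\begin{equation}\label{MC0}
\phi(\cdot,0)=\phi_0\in C(\Ob).
\end{equation}
The hypersurface $\{\phi=0\}$ moves by mean curvature. Let $V$ be the outward normal velocity of the phase $\{\phi<0\}$, and let $\theta$ be the opening angle of this phase at the wall. The boundary condition then reads
\[
\kappa V=\alpha-\cos\theta .
\]
For $\kappa=0$ this is Young's law, and comparison principles are due to Barles \cite{Ba} and to Ishii and Sato \cite{IS}. For $\kappa>0$ the angle depends on the velocity. In that case Giga and Hamamuki \cite{GH} proved comparison in a half-space when $\alpha=0$.

\subsection{Allen--Cahn model with wall energy}

For $\eps>0$ and $\kappa_\eps\ge0$, the diffuse model is
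\begin{equation}\label{AC}
\left\{\begin{aligned}
&u^\eps_t=\Delta u^\eps-\eps^{-2}W'(u^\eps) &&\text{in }\Omega\times(0,\infty),\\
&\kappa_\eps u^\eps_t=\partial_\nu u^\eps-\eps^{-1}\sigma'(u^\eps) &&\text{on }\partial\Omega\times(0,\infty).
\end{aligned}\right.
\end{equation}
The functions $W$ and $\sigma$ are smooth, and for some $\alpha_0\in[0,1)$ they satisfy
\begin{equation}\label{H}
\left\{\begin{aligned}
&W\text{ is even},\quad W(1)=W'(1)=0<W''(1),\quad W>0\text{ on }(-1,1),\\
&|\sigma'|\le\alpha_0\sqrt{2W}\quad\text{on }[-1,1].
\end{aligned}\right.
\end{equation}
The second line is a partial wetting condition, as in \cite{KT,MTTW}. We set
\begin{equation}\label{young}
\alpha=\frac{\sigma(1)-\sigma(-1)}{\int_{-1}^1\sqrt{2W}},\qquad\text{so that }|\alpha|\le\alpha_0 .
\end{equation}
By a solution of \eqref{AC} we mean a function with values in $[-1,1]$ that is continuous on $\Ob\times[0,\infty)$ and of class $C^{2,1}$ on $\Ob\times(0,\infty)$. Such a solution exists for all smooth initial data with values in $[-1,1]$; see \cite{Am} for $\kappa_\eps=0$ and \cite{Es} for $\kappa_\eps>0$.

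We assume that $\kappa_\eps\to\kappa\in[0,\infty)$ and that one of the following holds:
\begin{itemize}
\item[(A)] $\kappa_\eps=O(\eps^a)$ for some $a>0$. This includes the nonlinear Robin condition $\kappa_\eps=0$.
\item[(B)] $\sigma'=\alpha\sqrt{2W}$ on $[-1,1]$. For a quartic $W$ this is the usual cubic wall energy.
\end{itemize}

\subsection{Main result}

\begin{theorem}[Existence, uniqueness and convergence]\label{main}
For all $\kappa\ge0$, $|\alpha|<1$ and $\phi_0\in C(\Ob)$, problem \eqref{MC}--\eqref{MC0} has a unique continuous viscosity solution $\phi$.

Assume \eqref{H}, \eqref{young}, and either {\rm(A)} or {\rm(B)}. Let $u^\eps$ be solutions of \eqref{AC} such that $u^\eps(\cdot,0)\to\pm1$ locally uniformly in $\{x\in\Ob:\pm\phi_0(x)>0\}$. Then
\[
u^\eps\to\pm1\quad\text{locally uniformly in }\{(x,t)\in\Ob\times[0,\infty):\pm\phi(x,t)>0\}.
\]
On each compact subset of these sets that lies in $\{t>0\}$, the error is $O(e^{-c/\eps})$ for some $c>0$.
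\end{theorem}

Convergence to the level set flow was proved in the whole space by Evans, Soner and Souganidis \cite{ESS}. It was extended to the Neumann condition in \cite{KKR}, and to boundary conditions that are homogeneous in the gradient by Barles and Da Lio \cite{BD}. These results do not include a wall energy.

With a wall energy and $\kappa_\eps=0$, Abels and Moser \cite{AM} treated angles close to $\pi/2$, and Hensel and Moser \cite{HM} treated all angles for a class of wall energies. Both papers give rates, and both apply as long as the limit is smooth. For all times, Hensel and Laux \cite{HL} obtained a $BV$ solution under the hypothesis that the energies converge. Marshall-Stevens, Takada, Tonegawa and Workman \cite{MTTW} obtained a varifold angle condition under hypotheses of non-concentration at the wall. For $\kappa>0$ and $\sigma=0$, Giga, Onoue and Takasao \cite{GOT} obtained a varifold solution, assuming that the discrepancy measure vanishes up to the boundary.

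To our knowledge, Theorem \ref{main} is the first unconditional convergence result through singularities for a general wall energy, and also the first with friction on the wall. The uniqueness statement appears to be new for $\kappa>0$ in curved domains.

Our method comes from the work of Fino, Ibrahim and Monneau \cite{FIM}, who passed from a lattice model to a heat or Laplace equation with a dynamic boundary reaction. They take half-relaxed limits and identify them by a comparison principle in which time plays the role of a tangential variable. Their test function, adapted from \cite{Ba}, couples $t-s$ with $x_n-y_n$, and they apply the elliptic form of Ishii's lemma in space-time. We follow this plan, with two additions. The first is a form of the coupling that suits a singular equation and a curved wall (Section \ref{sec:comp}). The second is a barrier near the contact line, obtained by minimizing an energy on a rectangle of intermediate size (Lemma \ref{inner}). It lets us avoid the exact two-dimensional profile at the contact line.

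\begin{remark}
The theorem does not cover a general $\sigma$ together with $\kappa>0$. In that case we expect the contact line law to differ from the one in \eqref{MC}.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:phys} recalls where the model comes from. In Section \ref{sec:visc} we define viscosity solutions and state the comparison principle. Section \ref{sec:bar} constructs the barriers for \eqref{AC}. Theorem \ref{main} is proved in Section \ref{sec:main}, and the comparison principle in Section \ref{sec:comp}. The Appendix gives the form of Ishii's lemma that we need.

\section{Physical motivation}\label{sec:phys}

Cahn \cite{Ca} modelled wetting by the energy
\[
\int_\Omega\Big(\frac\eps2|Du|^2+\frac{W(u)}\eps\Big)+\int_{\partial\Omega}\sigma(u).
\]
Modica \cite{Mo} showed that it converges to the capillary energy, whose contact angle under \eqref{H} is $\arccos\alpha$. System \eqref{AC} is the gradient flow of this energy for the dissipation $\eps\int_\Omega u_t^2+\eps\kappa_\eps\int_{\partial\Omega}u_t^2$. The boundary term is the wall relaxation used in models of moving contact lines \cite{QWS}.

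Let $q$ be the one-dimensional profile, defined by
\begin{equation}\label{q}
q'=\sqrt{2W(q)},\qquad q(0)=0 .
\end{equation}
If $z$ is a signed distance function and we insert $q(z/\eps)$ in the boundary condition, we find
\[
\kappa z_t=\partial_\nu z-\frac{\sigma'(q)}{\sqrt{2W(q)}} .
\]
In case (B) the last term equals $\alpha$, and this is the boundary condition of \eqref{MC}. For any other $\sigma$, each level of the transition layer asks for a different angle. The layer is then two-dimensional near the contact line, and Young's law holds only after averaging over the levels.

\section{Viscosity solutions}\label{sec:visc}

We fix $d\in C^\infty(\R^n)$ that is positive in $\Omega$, satisfies $|Dd|\le1$, and equals the signed distance to $\partial\Omega$ near $\partial\Omega$. We extend the normal by $\nu=Dd$. We also put
\[
F(p,X)=\begin{cases}\operatorname{tr}X-Xp\cdot p/|p|^2,&p\ne0,\\ \operatorname{tr}X-\lambda_{\min}(X),&p=0,\end{cases}
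\qquad
G_\alpha(x,\tau,p)=\kappa\tau-\nu(x)\cdot p+\alpha|p| .
\]
The function $F$ is upper semicontinuous. A smooth function $\varphi$ is said to satisfy $(S_\alpha)$ at a point $(x,t)$ if, at this point,
\begin{equation}\tag{$S_\alpha$}
\varphi_t\le F(D\varphi,D^2\varphi),\qquad\text{or}\qquad x\in\partial\Omega\ \text{ and }\ G_\alpha(x,\varphi_t,D\varphi)\le0 .
\end{equation}
This condition is closed under limits of $(x,\varphi_t,D\varphi,D^2\varphi)$. It is also unchanged when $\varphi$ is replaced by $\Theta(\varphi)$ with $\Theta'>0$.

\begin{definition}
A locally bounded upper semicontinuous function $\phi$ on $\Ob\times[0,\infty)$ is a \emph{subsolution} of \eqref{MC} if each smooth $\varphi$ satisfies $(S_\alpha)$ at every local maximum point of $\phi-\varphi$ with $t>0$. A function $\phi$ is a \emph{supersolution} if $-\phi$ is a subsolution of the problem with $-\alpha$ in place of $\alpha$. It is a \emph{solution} if it is both.
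\end{definition}

As in \cite{Il,BS}, it is convenient to work with sets.

\begin{definition}
A closed set $A\subset\Ob\times[0,\infty)$ is an \emph{$\alpha$-flow} if each smooth $\varphi$ satisfies $(S_\alpha)$ at every local minimum point of $\varphi|_A$ with $t>0$. We write $A(t)=\{x:(x,t)\in A\}$.
\end{definition}

Adding $|P-P_0|^4$ to $\varphi$, we may always assume that a minimum at $P_0$ is strict.

\begin{lemma}\label{sets}
{\rm(i)} A locally bounded upper semicontinuous function $\phi$ is a subsolution if and only if all the sets $\{\phi\ge a\}$ are $\alpha$-flows.

{\rm(ii)} The intersection of a decreasing family of $\alpha$-flows is an $\alpha$-flow.
\end{lemma}

\begin{proof}
(i) If $\phi-\varphi$ has a local maximum at $P$, then $\varphi$ has a local minimum on $\{\phi\ge\phi(P)\}$ at $P$. This gives one implication.

Conversely, let $\phi$ be a subsolution, and let $\varphi$ have a strict local minimum on $\{\phi\ge a\}$ at $P$. Put $\Theta_k(s)=-e^{-k(s-a)-\sqrt k}$. Then $\Theta_k(\phi)-\varphi$ has local maximum points $P_k\to P$. For a suitable constant $c_k$, the function $\Theta_k^{-1}(\varphi+c_k)$ touches $\phi$ from above at $P_k$. So $\varphi$ satisfies $(S_\alpha)$ at $P_k$, and hence at $P$.

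(ii) A strict local minimum point on the intersection is a limit of local minimum points on members of the family.
\end{proof}

\begin{theorem}[Comparison principle]\label{comp}
Let $\kappa\ge0$ and $|\alpha|<1$. Let $A$ be an $\alpha$-flow and $A'$ a $(-\alpha)$-flow. If $A(0)\cap A'(0)=\emptyset$, then $A\cap A'=\emptyset$.

Consequently, if $\phi_1$ is a subsolution and $\phi_2$ a supersolution of \eqref{MC} with $\phi_1\le\phi_2$ at $t=0$, then $\phi_1\le\phi_2$.
\end{theorem}

The second statement follows from the first, applied to $\{\phi_1\ge a\}$ and $\{\phi_2\le a'\}$ with $a'<a$. The first is proved in Section \ref{sec:comp}.

\section{Construction of barriers}\label{sec:bar}

Throughout, $c$ and $C$ are positive constants that do not depend on $\eps$, and $\eps$ is small. We write
\[
\cL[v]=\eps^2(v_t-\Delta v)+W'(v),\qquad
\cB[v]=\eps(\kappa_\eps v_t-\partial_\nu v)+\sigma'(v).
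\]
Suppose that a function $v$ of class $C^{2,1}$ touches $u^\eps$ from above at $(x,t)$, for the first time, with $t>0$. Then, at this point,
\begin{equation}\label{touch}
\cL[v]\le0\ \text{ if }x\in\Omega,\qquad \cB[v]\le0\ \text{ if }x\in\partial\Omega .
\end{equation}
At such a point $v\le1$. Barriers therefore need to be checked only where they are at most $1$.

Let $\mu=\sqrt{W''(1)}$. The profile \eqref{q} satisfies
\[
q''=W'(q),\qquad 1-|q(\xi)|+q'(\xi)+|q''(\xi)|\le Ce^{-\mu|\xi|}.
\]

\subsection{Stability of the pure phases}

By \eqref{H}, we have $\sigma'(\pm1)=0$ and $|\sigma''(\pm1)|\le\alpha_0\mu$. Choose $b_0\in(0,1)$ and $\mu_1$ with $\alpha_0\mu(1+b_0)<\mu_1<\mu$, and put
\[
b(y)=e^{-\mu_1y}+b_0,\qquad b_\eps(x)=b(d(x)/\eps).
\]
There are $\delta_0\in(0,1)$ and $c_1>0$ such that, whenever $1-\delta_0\le|s|\le1$,
\begin{equation}\label{floor}
-b''+W''(s)b\ge c_1\ \text{ on }[0,\infty),\qquad -b'(0)+\sigma''(s)b(0)\ge c_1 .
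\end{equation}
Moreover, $b_0\le b_\eps\le2$ and $\eps^2\Delta b_\eps\le b''(d/\eps)+C\eps$ in $\Ob$, while $\eps\partial_\nu b_\eps=b'(0)$ on $\partial\Omega$.

For a cylinder $Q=(\Ob\cap\overline B_r(x_0))\times[t_0,t_1]$, we denote by $\partial_pQ$ the part of $Q$ where $t=t_0$ or $|x-x_0|=r$.

\begin{lemma}[Exponential decay]\label{decay}
Let $x_1\in\Ob$ and $0<r\le t_1$. If $u^\eps\le-1+\delta_0$ on $Q=(\Ob\cap\overline B_r(x_1))\times[t_1-r,t_1]$, then
\[
u^\eps(x_1,t_1)+1\le Ce^{-cr/\eps},
\]
where $c$ and $C$ do not depend on $r$, $x_1$ or $t_1$.
\end{lemma}

\begin{proof}
In $Q$, the function $w=u^\eps+1\ge0$ solves
\[
\eps^2(w_t-\Delta w)+W''(s)w=0,\qquad \eps(\kappa_\eps w_t-\partial_\nu w)+\sigma''(s')w=0\ \text{ on the wall},
\]
where $s$ and $s'$ take values in $[-1,-1+\delta_0]$. Let
\[
E=\exp\Big(\frac c\eps\big(\sqrt{\eps^2+|x-x_1|^2}+t_1-t-r\big)\Big).
\]
By \eqref{floor}, both linear operators applied to $b_\eps E$ give at least $(c_1-C\eps-Cc)E$. This is positive if $c$ is small. Hence a positive maximum of $w/(b_\eps E)$ over $Q$ is attained on $\partial_pQ$. There $E\ge1$, so the quotient is at most $\delta_0/b_0$.
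\end{proof}

\subsection{Outer barrier}

The next barrier is of the type introduced by Fife and McLeod \cite{FM}; see also \cite{Ch}.

\begin{lemma}[Outer barrier]\label{outer}
Let $z$ be smooth near a cylinder $Q$ with initial time $t_0$. Assume that, for some $\gamma,\eta>0$,
\begin{equation}\label{zbulk}
|Dz|=1,\qquad z_t-\Delta z\ge\gamma\qquad\text{in }Q\cap\{|z|\le\eta\}.
\end{equation}
Let $0\le\delta_\eps\to0$. There are $c_2,C_2>0$ such that the function
\[
v=q\Big(\frac{z+h(t)}\eps\Big)+f(t)\,b_\eps,
\]
where
\[
f(t)=\eps^2+\delta_\eps e^{-c_2(t-t_0)/\eps},\qquad h(t)=\frac{C_2}{c_2}\big(f(t_0)-f(t)\big),
\]
has the following properties at the points of $Q$ where $v\le1$.
\begin{itemize}
\item[\rm(i)] $\cL[v]>0$.
\item[\rm(ii)] $\cB[v]>0$ at the points of the wall where $|z+h|\ge3\mu^{-1}\eps|\log\eps|$.
\item[\rm(iii)] $\cB[v]>0$ at all points of the wall, provided that
\begin{equation}\label{zwall}
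\kappa z_t-\partial_\nu z+\frac{\sigma'(s)}{\sqrt{2W(s)}}\ge\gamma\qquad\text{for all }s\in(-1,1)
\end{equation}
at the points of the wall in $Q\cap\{|z|\le\eta\}$.
\end{itemize}
In addition, $v\ge-1+b_0f$ in $Q$, and $v>1$ where $z\ge\eta$.
\end{lemma}

\begin{proof}
We have $0\le h=o(1)$, $\eps h'=C_2(f-\eps^2)$ and $|\eps f'|\le c_2f$. The last sentence of the lemma is then clear. For some $s,s'$ between $q$ and $v$,
\begin{align*}
\cL[v]&=\Big[\eps q'(z_t+h'-\Delta z)+(1-|Dz|^2)q''\Big]
+\Big[\eps^2f'b_\eps+f\big(W''(s)b_\eps-\eps^2\Delta b_\eps\big)\Big],\\
\cB[v]&=q'\Big[\kappa_\eps(z_t+h')-\partial_\nu z+\frac{\sigma'(q)}{\sqrt{2W(q)}}\Big]
+\Big[\eps\kappa_\eps f'b(0)+f\big(\sigma''(s')b(0)-b'(0)\big)\Big].
\end{align*}

\noindent{\bf Case 1: $|q|\ge1-\delta_0/2$.}
By \eqref{floor}, the last bracket in each line is at least $c_1f/2\ge c_1\eps^2/2$ if $c_2$ is small. The first bracket of $\cL[v]$ is nonnegative where $|z|\le\eta$, and at least $-Ce^{-c/\eps}$ elsewhere. The first term of $\cB[v]$ is at least $-Cq'$, and so at least $-C\eps^3$ in the situation of (ii). Under \eqref{zwall}, this term is nonnegative where $|z|\le\eta$.

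\noindent{\bf Case 2: $|q|<1-\delta_0/2$.}
Now $|z+h|\le C\eps$, so (ii) does not apply. Also $q'\ge c$, and the last brackets are $O(f)$. Thus
\[
\cL[v]\ge c\gamma\eps+cC_2(f-\eps^2)-Cf,
\]
which is positive if $C_2$ is large. Under \eqref{zwall}, we have $\cB[v]\ge c\gamma/2-Cf>0$.
\end{proof}

\subsection{Inner barrier}

For a general $\sigma$, condition \eqref{zwall} is stronger than the strict inequality $\partial_\nu z<\alpha$ given by Young's law. The next lemma closes this gap. We write $y=(y_1,y_2)$ for points of the plane, and put $m_Y=\alpha/\sqrt{1-\alpha^2}$. The lines $y_1+m_Yy_2=\text{const}$ meet the wall $\{y_2=0\}$ at Young's angle.

\begin{lemma}[Inner barrier]\label{inner}
Let $m_0<m_Y$. There are constants $M,L,c,C>0$ with the following property. For every large $R$ there is a function $U$ on $[-LR,(L+3)R]\times[0,MR-1]$, with $\|U\|_{C^2}\le C$ and $U\ge-1+cR^{-2}$, such that:
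\begin{itemize}
\item[\rm(i)] wherever $U\le1$,
\[
-\Delta U+W'(U)\ge cR^{-2},\qquad -\partial_2U+\sigma'(U)\ge cR^{-2}\ \text{ if }y_2=0;
\]
\item[\rm(ii)] if $y$ lies on the top or on a lateral side of $[-LR,LR]\times[0,MR-1]$, and $y_1+m_0y_2>-R/2$, then $U(y_1+a,y_2)>1$ for all $a\in[0,3R]$;
\item[\rm(iii)] for each $y_2\in[0,\sqrt R]$ there is $y_1\in[R,2R]$ with $U(y_1,y_2)<-1+\delta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1: A minimization problem.}
Fix $\alpha_*\in(\alpha_0,1)$ and set
\[
e=(\sqrt{1-\alpha^2},\alpha),\qquad e_*=(\sqrt{1-\alpha_*^2},\alpha_*),
\]
\[
M=\frac6{m_Y-m_0},\qquad y^*=(4R-m_YMR,\ MR).
\]
Let $D=(-(L+4)R,(L+4)R)\times(0,MR)$, where $L$ is large and independent of $R$. Let $\Sigma$ be the bottom side of $D$. Define
\[
\underline U(y)=q\big(e_*\cdot(y-y^*)\big),\qquad g(y)=\max\big\{q\big(e\cdot(y-y^*)\big),\ \underline U(y)\big\}.
\]
We consider the problem
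\begin{equation}\label{EL}
\left\{\begin{aligned}
-\Delta U_0+W'(U_0)&=R^{-2}(1-U_0^2)&&\text{in }D,\\
-\partial_2U_0+\sigma'(U_0)&=R^{-2}(1-U_0^2)&&\text{on }\Sigma,\\
U_0&=g&&\text{on }\partial D\setminus\Sigma .
\end{aligned}\right.
\end{equation}
With $P(s)=s-s^3/3$, it is the Euler equation of
\[
J(U_0)=\int_D\Big(\frac12|\nabla U_0|^2+W(U_0)-R^{-2}P(U_0)\Big)+\int_\Sigma\Big(\sigma(U_0)-R^{-2}P(U_0)\Big).
\]
The constant $1$ is a supersolution of \eqref{EL}. Since $\alpha_*>\alpha_0$, the function $\underline U$ is a subsolution.

We truncate the reaction terms outside $[\underline U(y),1]$ and minimize the resulting functional in $H^1(D)$, with the boundary data $g$. Testing its Euler equation with $(\underline U-U_0)_+$ and with $(U_0-1)_+$ shows that $\underline U\le U_0\le1$. Therefore $U_0$ solves \eqref{EL}, and $J(U_0)\le J(g)$. By local elliptic estimates, $U_0$ is bounded in $C^2$, uniformly in $R$, on the part of $\overline D$ at distance at least $1$ from $\partial D\setminus\Sigma$.

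For a small constant $c_3>0$, we set
\[
U=U_0+c_3R^{-2}b(y_2).
\]

\noindent{\bf Step 2: Proof of (i) and (ii).}
For some $s$ between $U_0$ and $U$,
\[
-\Delta U+W'(U)=R^{-2}\Big(1-U_0^2+c_3\big(W''(s)b-b''\big)\Big).
\]
If $|U_0|\ge1-\delta_0/2$, this is at least $c_3c_1R^{-2}$ by \eqref{floor}. Otherwise $1-U_0^2\ge\delta_0/2$, and this term dominates when $c_3$ is small. The inequality on $\Sigma$ is obtained in the same way. This proves (i).

Let $y$ be as in (ii). For large $L$, it does not lie on the left side. If it lies on the top side, then $y_1>y_1^*+R$, because $y_1^*+m_0MR=-2R$. So $e_*\cdot(y-y^*)\ge cR$ on the top side, and the same holds on the right side for large $L$. Since $U_0\ge\underline U$ and $\underline U$ increases with $y_1$,
\[
U(y_1+a,y_2)\ge1-Ce^{-cR}+c_3b_0R^{-2}>1 .
\]

\noindent{\bf Step 3: Energy estimates.}
This step follows the ideas of \cite{Mo}. We may assume that $\sigma(-1)=0$. Put
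\[
\psi(s)=\int_{-1}^s\sqrt{2W},\qquad\tilde\sigma=\sigma-\alpha\psi .
\]
By \eqref{young}, $\tilde\sigma(\pm1)=0$. Since $|\tilde\sigma'|\le2\sqrt{2W}$, it follows that $|\tilde\sigma|\le CW$ on $[-1,1]$. For a function $w$ with values in $[-1,1]$, let
\[
\mathcal D(w)=\frac12\big|\nabla w-\sqrt{2W(w)}\,e\big|^2=\frac12|\nabla w|^2+W(w)-e\cdot\nabla\psi(w).
\]
If $w=g$ on $\partial D\setminus\Sigma$, the divergence theorem gives
\begin{equation}\label{bogo}
\int_D\Big(\frac12|\nabla w|^2+W(w)\Big)+\int_\Sigma\sigma(w)=\int_D\mathcal D(w)+\int_\Sigma\tilde\sigma(w)+C_g .
\end{equation}
Here $C_g=O(R)$ depends only on the values of $g$ on $\partial D\setminus\Sigma$.

The density $\mathcal D(g)$ vanishes outside the cone $\{(e_*-e)\cdot(y-y^*)\ge0\}$. Since $\alpha_*>\alpha$, the part of this cone below $y^*$ contains no half-line orthogonal to $e_*$. So $|e_*\cdot(y-y^*)|\ge c|y-y^*|$ there, and $\int_D\mathcal D(g)\le C$. Also $\int_\Sigma|\tilde\sigma(g)|\le C\int_\Sigma W(g)\le C$. The terms of $J$ that contain $P$ are $O(1)$. Thus $J(U_0)\le J(g)$ and \eqref{bogo} give
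\begin{equation}\label{en1}
\int_D\mathcal D(U_0)+\int_\Sigma\tilde\sigma(U_0)\le C,\qquad \int_DW(U_0)\le CR .
\end{equation}

Choose $\ell\in[\sqrt R,2\sqrt R]$ such that $\int_{\Sigma_\ell}W(U_0)\le C\sqrt R$, where $\Sigma_\ell=D\cap\{y_2=\ell\}$. Let $D^-$ and $D^+$ be the parts of $D$ below and above $\Sigma_\ell$. In $D^-$ we use the two inequalities
\[
\mathcal D(U_0)\ge|\partial_2\psi(U_0)|-e\cdot\nabla\psi(U_0),\qquad|\partial_2\sigma(U_0)|\le\alpha_0|\partial_2\psi(U_0)| .
\]
After integration, they give
\begin{align*}
\int_{D^-}\mathcal D(U_0)+\int_\Sigma\tilde\sigma(U_0)
&\ge\int_{D^-}|\partial_2\psi(U_0)|+\int_\Sigma\sigma(U_0)-\alpha\int_{\Sigma_\ell}\psi(U_0)-C\ell\\
&\ge(1-\alpha_0)\int_{D^-}|\partial_2\psi(U_0)|+\int_{\Sigma_\ell}\tilde\sigma(U_0)-C\ell .
\end{align*}
Together with \eqref{en1} and the bound $|\tilde\sigma|\le CW$, this yields
\begin{equation}\label{en2}
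\int_{D^+}\mathcal D(U_0)+\int_{D^-}|\partial_2\psi(U_0)|\le C\sqrt R .
\end{equation}

\noindent{\bf Step 4: Proof of (iii).}
Suppose that (iii) fails at some height $y_2\le\sqrt R$. Then $U_0\ge-1+\delta_0/2$ on $[R,2R]\times\{y_2\}$, and \eqref{en2} gives
\begin{equation}\label{en3}
\int_R^{2R}\psi\big(U_0(y_1,\ell)\big)\,dy_1\ge cR-C\sqrt R .
\end{equation}
Let $e^\perp$ be a unit vector orthogonal to $e$. Then $|e^\perp\cdot\nabla U_0|^2\le2\mathcal D(U_0)$. By the Cauchy--Schwarz inequality, \eqref{en1} and \eqref{en2},
\[
\int_{D^+}|e^\perp\cdot\nabla\psi(U_0)|\le CR^{3/4}.
\]
Now follow the lines parallel to $e^\perp$ from $[R,2R]\times\{\ell\}$ up to the top of $D$. They stay in $D$ if $L$ is large. Along them $y_1+m_Yy_2\le3R$, whereas this quantity equals $4R$ at $y^*$. So they end to the left of $y^*$, where the integral of $\psi(g)$ along the top side is bounded. The left side of \eqref{en3} is therefore at most $C+CR^{3/4}$. This is a contradiction for large $R$.
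\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $u^\eps$ be as in the theorem. We define
\[
u^*(x,t)=\limsup_{\eps\to0,\ (y,s)\to(x,t)}u^\eps(y,s),\qquad A=\{u^*\ge-1+\delta_0\}.
\]
The set $A$ is closed. By Lemma \ref{decay},
\begin{equation}\label{offA}
u^\eps+1=O(e^{-c/\eps})\quad\text{on each compact subset of }(\Ob\times(0,\infty))\setminus A .
\end{equation}

\medskip
\noindent{\bf Step 1: $A$ is an $\alpha$-flow and $A(0)\subset\{\phi_0\ge0\}$.}

\medskip
\noindent{\bf Step 1.1: Persistence of the phase $-1$.}
We claim that there are $\rho_0,c_*>0$ with the following property. If $\rho\le\rho_0$ and $u^\eps(\cdot,t_0)\to-1$ uniformly on $\Ob\cap\overline B_{3\rho}(x_0)$, where $x_0\in\Ob$, then
\begin{equation}\label{persist}
u^*(x_0,t)=-1\qquad\text{for }t_0<t\le t_0+c_*\rho^2,
\end{equation}
and also for $t=0$ if $t_0=0$.

Fix $\vartheta\in(0,1/3)$ with $(1+3\vartheta)\alpha_0<1$. Put $x_1=x_0+\rho\nu(x_0)$ and $\eta=\vartheta\rho$. On $Q=\Ob\times[t_0,t_0+\vartheta\rho^2/n]$, consider
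\[
z(x,t)=|x-x_1|-(1+2\vartheta)\rho+\frac{n(t-t_0)}\rho,
\]
smoothed in $B_{\rho/2}(x_1)$ so that it stays below $-\eta$ there.

Where $|z|\le\eta$, we have $\rho\le|x-x_1|\le(1+3\vartheta)\rho$. Hence $z_t-\Delta z\ge1/\rho$ there. If such a point $x$ lies on the wall, then $x_0$ is within $3\rho$ of the wall, so that $d(x_1)\ge\rho$ and
\[
\nu(x)\cdot(x-x_1)=-d(x_1)+O(\rho^2)\le-\rho+O(\rho^2).
\]
For small $\rho$ this gives $\partial_\nu z\le-\alpha_0-\gamma$ with $\gamma>0$. Thus \eqref{zbulk} and \eqref{zwall} hold.

The set $\{z\le\eta\}$ lies over $B_{3\rho}(x_0)$. We can therefore choose $\delta_\eps\to0$ so that the barrier $v$ of Lemma \ref{outer} satisfies $u^\eps<v$ at time $t_0$. By \eqref{touch}, $u^\eps<v$ in $Q$. Since $z(x_0,t)\le-\eta$, the claim follows with $c_*=\vartheta/(2n)$.

Taking $t_0=0$, we find that $u^*(x,0)=-1$ wherever $\phi_0(x)<0$.

\medskip
\noindent{\bf Step 1.2: The viscosity inequality when $D\varphi\ne0$.}
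Let $\varphi|_A$ have a strict local minimum at $P_0=(x_0,t_0)$, with $t_0>0$, $\varphi(P_0)=0$ and $D\varphi(P_0)\neq0$. Suppose that $(S_\alpha)$ fails at $P_0$.

Let $\tilde z(\cdot,t)$ be the signed distance to $\{\varphi(\cdot,t)=0\}$, with the same sign as $\varphi$. It is smooth near $P_0$, and at $P_0$ it satisfies
\[
\tilde z_t-\Delta\tilde z>0,\qquad \kappa\tilde z_t-\partial_\nu\tilde z+\alpha>0\ \text{ if }x_0\in\partial\Omega .
\]
Take $Q=(\Ob\cap\overline B_r(x_0))\times[t_0-r,t_0+r]$ with $r$ small. There is $\eta>0$ such that $\tilde z\ge3\eta$ on $A\cap\partial_pQ$. Put $z=\tilde z-\eta$. Then \eqref{zbulk} holds and $z(P_0)<0$. By \eqref{offA},
\begin{equation}\label{margin}
u^\eps+1=O(e^{-c/\eps})\quad\text{in a neighbourhood of }\partial_pQ\cap\{z\le\eta\}.
\end{equation}
Let $v=q(z/\eps)+\eps^2b_\eps$ be the barrier of Lemma \ref{outer} with $\delta_\eps=0$. Then $u^\eps<v$ on $\partial_pQ$. We show that $u^\eps<v$ in all of $Q$. This gives $u^*(P_0)=-1$, which contradicts $P_0\in A$.

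\medskip
\noindent{\bf Case 1: $x_0\in\Omega$, or (B) holds, or (A) holds and $\partial_\nu z(P_0)<-\alpha_0$.}
For small $r$, either $Q$ does not meet the wall or \eqref{zwall} holds. We conclude by Lemma \ref{outer} and \eqref{touch}.

\medskip
\noindent{\bf Case 2: $x_0\in\partial\Omega$, (A) holds and $-\alpha_0\le\partial_\nu z(P_0)<\alpha$.}
Since $\kappa=0$ under (A), this is the only remaining case. Suppose that $v$ touches $u^\eps$ for the first time at $(x_\eps,t_\eps)\in Q$. By Lemma \ref{outer},
\begin{equation}\label{where}
x_\eps\in\partial\Omega,\qquad|z(x_\eps,t_\eps)|\le C\eps|\log\eps|,\qquad u^\eps(x_\eps,t_\eps)\ge-1+b_0\eps^2 .
\end{equation}
By \eqref{margin}, this point stays at a fixed positive distance from $\partial_pQ$.

Let $D_T$ denote the tangential gradient on the wall, and $\pi$ the projection onto the wall. If $r$ was chosen small enough, then at the points of the wall near $Q$ we have
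\[
|D_Tz|\ge c,\qquad m:=\frac{\partial_\nu z}{|D_Tz|}\le m_0
\]
for some $m_0<m_Y$. Define $\xi(x,t)=(z/|D_Tz|)(\pi x,t)$. Then
\begin{equation}\label{coord}
D\xi\cdot Dd=0,\qquad|D\xi|^2=1+O(|\xi|+d),\qquad z=|D_Tz|\,(\xi+md)+O(d^2),
\end{equation}
where $|D_Tz|$ and $m$ are evaluated at $(\pi x,t)$.

Take $R=|\log\eps|^4$, and let $U$ be given by Lemma \ref{inner}. On the tube
\[
\mathcal T=Q\cap\big\{t\le t_\eps,\ \ |\xi|\le\eps LR,\ \ d\le\eps(MR-1)\big\}
\]
we consider the functions
\[
v_a=U\Big(\frac\xi\eps+a,\ \frac d\eps\Big),\qquad a\in[0,3R].
\]
By \eqref{coord}, Lemma \ref{inner}(i) and (A), wherever $v_a\le1$ we have
\[
\cL[v_a]\ge cR^{-2}-C\eps R>0,\qquad \cB[v_a]\ge cR^{-2}-C\kappa_\eps>0 .
\]

Next we compare $u^\eps$ and $v_a$ on the boundary of the tube. Recall that $v_a\ge-1+cR^{-2}$. On $\mathcal T\cap\partial_pQ$ we have $|z|\le C\eps R$, so $u^\eps<v_a$ by \eqref{margin}. Consider now a point of $\mathcal T$ where $|\xi|=\eps LR$ or $d=\eps(MR-1)$.
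\begin{itemize}
\item If $\xi+m_0d>-\eps R/2$, then $v_a>1\ge u^\eps$ by Lemma \ref{inner}(ii).
\item Otherwise $z\le-c\eps R$ by \eqref{coord}. Since $t\le t_\eps$, we get
\[
u^\eps\le v\le-1+Ce^{-cR}+2\eps^2<v_a .
\]
\end{itemize}
By \eqref{touch}, it follows that $u^\eps<v_a$ in $\mathcal T$ for every $a\in[0,3R]$.

We now use Lemma \ref{inner}(iii), choosing $a$ separately at each point. This gives
\[
u^\eps<-1+\delta_0\qquad\text{in }Q\cap\big\{t\le t_\eps,\ |\xi|\le\eps R,\ d\le\eps\sqrt R\big\}.
\]
By \eqref{where}, this set contains the cylinder of Lemma \ref{decay} with top centre $(x_\eps,t_\eps)$ and radius $\eps\sqrt R$. Hence
\[
u^\eps(x_\eps,t_\eps)+1\le Ce^{-c|\log\eps|^2}.
\]
This contradicts the last inequality in \eqref{where}.

\medskip
\noindent{\bf Step 1.3: The viscosity inequality when $D\varphi=0$.}
We use an argument of Barles and Georgelin \cite{BG}. Let $\varphi|_A$ have a strict local minimum at $P_0=(x_0,t_0)$, with $t_0>0$, and suppose that $(S_\alpha)$ fails there. Minimize
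\[
\varphi(y,t)+k|x-y|^4
\]
over $(x,t)\in A$ and $y\in\R^n$, near $(x_0,t_0,x_0)$. The minimum points $(x_k,t_k,y_k)$ tend to $(x_0,t_0,x_0)$ as $k\to\infty$. The function $\varphi(x-x_k+y_k,t)$ has a local minimum on $A$ at $(x_k,t_k)$, and for large $k$ it violates $(S_\alpha)$ there. By Step 1.2, $D\varphi(y_k,t_k)=0$.

Minimality in $y$ now gives $x_k=y_k$ and $D^2\varphi(y_k,t_k)\ge0$. Therefore
\[
\varphi_t(y_k,t_k)>F\big(0,D^2\varphi(y_k,t_k)\big)\ge0 .
\]
It follows that $k|x-x_k|^4\ge c(t_k-t)$ for all $(x,t)\in A$ near $(x_k,t_k)$ with $t<t_k$. So, for small $\rho$, the set $A(t_k-c_*\rho^2)$ does not meet $\overline B_{3\rho}(x_k)$. By \eqref{offA} and \eqref{persist}, $(x_k,t_k)\notin A$. This contradiction completes Step 1.

\medskip
The function $-u^\eps$ solves \eqref{AC} with the wall energy $\sigma(-\,\cdot)$, for which \eqref{young} gives $-\alpha$. Step 1 therefore shows that the set $A'$ associated with $-u^\eps$ is a $(-\alpha)$-flow, and that $A'(0)\subset\{\phi_0\le0\}$. Since $\delta_0<1$, we have $A\cup A'=\Ob\times[0,\infty)$.

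\medskip
\noindent{\bf Step 2: Existence and uniqueness.}
Uniqueness follows from Theorem \ref{comp}. For existence, take $\kappa_\eps=\kappa$ and any $W$ and $\sigma$ that satisfy \eqref{H} and (B) with the given $\alpha$. For each $a\in\R$, solve \eqref{AC} with smooth initial data that tend to $\pm1$ locally uniformly in $\{\pm(\phi_0-a)>0\}$. When $a<\min\phi_0$ or $a>\max\phi_0$, we take these data equal to $1$ or to $-1$, respectively.

Step 1 yields an $\alpha$-flow $A_a$ and a $(-\alpha)$-flow $A'_a$ that together cover $\Ob\times[0,\infty)$, with
\[
A_a(0)\subset\{\phi_0\ge a\},\qquad A'_a(0)\subset\{\phi_0\le a\}.
\]
By Theorem \ref{comp}, $A_a\cap A'_{a'}=\emptyset$ for $a'<a$. So $A_a$ decreases and $A'_a$ increases with $a$. The function $\phi(P)=\sup\{a:P\in A_a\}$ is bounded, equals $\phi_0$ at $t=0$, and satisfies
\[
\{\phi\ge a\}=\bigcap_{a'<a}A_{a'},\qquad\{\phi\le a\}=\bigcap_{a'>a}A'_{a'} .
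\]
These sets are closed, so $\phi$ is continuous. By Lemma \ref{sets}, $\phi$ is a solution of \eqref{MC}.

\medskip
\noindent{\bf Step 3: Convergence.}
We return to the sequence $u^\eps$ of the theorem. For $a<0$, the set $\{\phi\le a\}$ is a $(-\alpha)$-flow, and it is disjoint from $A$ at $t=0$. By Theorem \ref{comp}, it is disjoint from $A$ at all times. Hence $A\subset\{\phi\ge0\}$.

By \eqref{offA} and Step 1.1, $u^*=-1$ on $\{\phi<0\}$. This is the locally uniform convergence of $u^\eps$ to $-1$ on that set, and \eqref{offA} gives the exponential bound. The same argument applies to $-u^\eps$ on $\{\phi>0\}$. \hfill$\square$

\section{Proof of Theorem \ref{comp}}\label{sec:comp}

We first check that a point of a flow cannot appear from nothing.

\begin{lemma}\label{nonuc}
Let $A$ be an $\alpha$-flow, let $(x_0,T)\in A$ with $T>0$, and let $\rho>0$. Then $A(t')$ meets $B_\rho(x_0)$ for every $t'<T$ close enough to $T$.
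\end{lemma}

\begin{proof}
Take $K$ with $(1-|\alpha|)K>4\operatorname{diam}\Omega$. Let $\tilde d$ be smooth, with $0\le\tilde d\le\rho^2/2$ in $\Ob$ and $D\tilde d=K\nu$ on $\partial\Omega$. If $C$ is large, then for every $\eta>0$ the function
\[
\varphi=|x-x_0|^2-\tilde d(x)+C(t-t')+\frac\eta{T+1-t}
\]
violates $(S_\alpha)$ everywhere. Its minimum over $A\cap\{t'\le t<T+1\}$ is therefore attained at $t=t'$. We compare this minimum with the value at $(x_0,T)$ and let $\eta\to0$. We obtain a point $x\in A(t')$ with $|x-x_0|^2\le\rho^2/2+C(T-t')$.
\end{proof}

Suppose now that $A$ and $A'$ meet, and let $T>0$ be the first time at which they do.

\medskip
\noindent{\bf Step 1: Test function.}
Fix $\delta\in(|\alpha|,1)$, and then $\vartheta\in(0,1/20]$ with $\delta(1+3\vartheta)<1$. Let $\chi$ be a smooth convex function with $\chi(s)=\max(s,0)$ for $|s|\ge1$. For $x,y\in\Ob$, $\lambda\in\R$ and $r>0$, put
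\[
w=x-y+\lambda\nu(x),\qquad a=|w|-Kr\big(d(x)+d(y)\big),
\]
\[
\Psi(x,y,\lambda,r)=\delta|\lambda|+\vartheta r\,\chi\Big(\frac{a-\delta|\lambda|}{\vartheta r}\Big)-\alpha\lambda-r .
\]
The first two terms of $\Psi$ are a smoothed maximum: their sum lies between $N$ and $N+\vartheta r$, where
\[
N=\max(a,\delta|\lambda|).
\]
Thus $\Psi$ extends continuously to $r=0$. There it is positive unless $x=y$ and $\lambda=0$. We write $\chi'$ for the derivative of $\chi$ at the argument above, so that $0\le\chi'\le1$. By convexity, $\chi(s)-s\chi'(s)\le\chi(0)\le1$, and hence
\begin{equation}\label{Psir}
\Psi_r\le\vartheta-1\le-\tfrac12 .
\end{equation}

The variable $\lambda$ will be tied to the two times by $t-s=\kappa\lambda$. For $\kappa=1$ and a flat wall, $|w|^2$ then contains the cross term $2(t-s)(x_n-y_n)$ of \cite{FIM}.

For $T_1\in(0,T)$ and $\beta>0$, let
\[
r(t)=r_0\exp\Big(-\Lambda t-\frac\beta{T_1-t}\Big),\qquad r(T_1)=0 .
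\]
We will choose $K$ large, then $\Lambda$ large, then $r_0$ small, all independently of $T_1$ and $\beta$. Below, $C$ does not depend on $K$, while $C_K$ may. Neither depends on $\Lambda$, $r_0$, $T_1$ or $\beta$. Define
\[
\Gamma=\{(x,t,y,s,\lambda):\ (x,t)\in A,\ (y,s)\in A',\ t\le T_1,\ t-s=\kappa\lambda\}.
\]
We claim that, for every $\beta>0$,
\begin{equation}\label{claim}
\Psi(x,y,\lambda,r(t))>0\quad\text{on }\Gamma .
\end{equation}

Assume \eqref{claim} for the moment. Take $\lambda=0$, and let $\beta\to0$ and $T_1\to T$. Since $\Psi\le|x-y|+\vartheta r-r$ when $\lambda=0$, we get
\[
|x-y|\ge\tfrac12r_0e^{-\Lambda T}\qquad\text{for }t<T,\ x\in A(t),\ y\in A'(t).
\]
This contradicts Lemma \ref{nonuc}, applied to $A$ and $A'$ at a common point at time $T$. So it remains to prove \eqref{claim}.

\medskip
\noindent{\bf Step 2: A priori estimates.}
We have $\Psi\ge(\delta-|\alpha|)|\lambda|-r_0$. So the minimum of $\Psi$ over $\Gamma$ is attained and is continuous in $\beta$. It is positive for large $\beta$, because $T_1<T$. If \eqref{claim} fails, this minimum is therefore zero for some $\beta$, which we now fix.

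At a minimum point we have $r(t)>0$, so $t<T_1$. At any point where $|\Psi|\le r/10$, the bound $|\alpha\lambda|\le|\alpha|N/\delta$ gives
\begin{equation}\label{size}
\tfrac25r\le N\le Cr,\qquad|\lambda|\le Cr,\qquad|x-y|\le C_Kr .
\end{equation}
The sets $A$ and $A'$ are closed and disjoint at time zero. Hence, if $r_0$ is small, $t>0$ and $s>0$ at every minimum point.

We now relax the constraint. We minimize
\[
\Phi=\Psi(x,y,\lambda,r(t))+k(t-s-\kappa\lambda)^2
\]
over $(x,t)\in A$ with $t\le T_1$, $(y,s)\in A'$ and $\lambda\in\R$. As $k\to\infty$, the minimum points accumulate at minimum points of $\Psi$ on $\Gamma$. For some large $k$ we thus have a minimum point of $\Phi$ with $0<t<T_1$, $s>0$ and $|\Psi|\le r/10$. From now on, everything is evaluated at this point.

By \eqref{size},
\begin{equation}\label{active}
\begin{aligned}
a\ge\delta|\lambda|-\vartheta r\ &\Longrightarrow\ |w|\ge r/3,\\
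a\le\delta|\lambda|+\vartheta r\ &\Longrightarrow\ \delta|\lambda|\ge r/3 .
\end{aligned}
\end{equation}
It follows that $\Phi$ is smooth near the minimum point. Put $\hat w=w/|w|$ and $\tau=2k(t-s-\kappa\lambda)$. In the formulas below, a term is omitted when its factor $\chi'$ or $1-\chi'$ vanishes. Minimality in $\lambda$ gives
\begin{equation}\label{lam}
\kappa\tau=\chi'\,\hat w\cdot\nu(x)+(1-\chi')\,\delta\sgn\lambda-\alpha .
\end{equation}
By \eqref{Psir} and the inequality $r'\le-\Lambda r$,
\begin{equation}\label{time}
\Phi_t\ge\tau+\tfrac12\Lambda r,\qquad\Phi_s=-\tau .
\end{equation}
Finally, $D_x\Phi=\chi'D_xa$ and $D_y\Phi=\chi'D_ya$, where
\begin{equation}\label{grad}
D_xa=\hat w+\lambda D^2d(x)\hat w-Kr\,\nu(x),\qquad D_ya=-\hat w-Kr\,\nu(y).
\end{equation}

\medskip
\noindent{\bf Step 3: The boundary conditions are violated.}
Assume that $x$ or $y$ lies on $\partial\Omega$. Then $d(x)+d(y)\le|x-y|\le C_Kr$, so $|w|\le a+C_Kr^2$. For small $r_0$, this improves \eqref{size} to $|x-y|\le Cr$.

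Suppose in addition that $\chi'<1$. Then $a<\delta|\lambda|+\vartheta r$, and \eqref{active} gives
\[
|w|\le\delta(1+3\vartheta)|\lambda|+C_Kr^2,\qquad|\lambda|\ge r/3 .
\]
On the other hand, $w\cdot\nu(x)=d(x)-d(y)+\lambda+O(r^2)$. Since $\delta(1+3\vartheta)<1$, for small $r_0$ we obtain
\[
|d(x)-d(y)+\lambda|<|\lambda| .
\]
So, when $\chi'<1$, we have $\lambda>0$ if $x\in\partial\Omega$, and $\lambda<0$ if $y\in\partial\Omega$.

\noindent{\bf Case 1: $x\in\partial\Omega$.} By \eqref{lam}--\eqref{grad},
\[
G_\alpha(x,\Phi_t,D_x\Phi)\ge(1-\chi')(\delta-\alpha)+\chi'\big((1-|\alpha|)Kr-C|\lambda|\big).
\]

\noindent{\bf Case 2: $y\in\partial\Omega$.} In the same way,
\[
G_{-\alpha}(y,\Phi_s,D_y\Phi)\ge(1-\chi')(\delta+\alpha)+\chi'\big((1-|\alpha|)Kr-C|x-y|\big).
\]

We fix $K$ so large that both right-hand sides are positive. This is possible because $\delta>|\alpha|$ and $|\lambda|+|x-y|\le Cr$.

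\medskip
\noindent{\bf Step 4: Contradiction.}
We freeze $\lambda$ and apply Lemma \ref{ishii}. By Step 3, the boundary alternative in $(S_{\pm\alpha})$ is excluded. For every $\eta>0$ we therefore get matrices $X,X'$ that satisfy \eqref{matrix} and
\[
\Phi_t\le F(D_x\Phi,X),\qquad\Phi_s\le F(D_y\Phi,X').
\]
Adding these inequalities and using \eqref{time}, we find
\begin{equation}\label{sum}
\tfrac12\Lambda r\le F(D_x\Phi,X)+F(D_y\Phi,X').
\end{equation}

\noindent{\bf Case 1: $\chi'=0$.} Then $\chi''=0$ too, since $\chi'$ is at its minimum. The first and second derivatives of $\Phi$ in $(x,y)$ vanish, so $X\le\eta I$ and $X'\le\eta I$. The right side of \eqref{sum} is at most $2(n-1)\eta$, which is impossible for small $\eta$.

\noindent{\bf Case 2: $\chi'>0$.} By \eqref{grad}, the vectors $D_xa$ and $-D_ya$ are within $C_Kr$ of the unit vector $\hat w$. For small $r_0$ they are nonzero, and there are orthonormal bases $(\zeta_i)$ of $(D_xa)^\perp$ and $(\zeta_i')$ of $(D_ya)^\perp$ with $|\zeta_i-\zeta_i'|\le C_Kr$.

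The derivative of $a$ in the direction $Z_i=(\zeta_i,\zeta'_i)$ vanishes. The term containing $\chi''$ thus drops out of the second derivative of $\Phi$ in this direction. Using $|w|\ge r/3$, we get
\[
D^2_{(x,y)}\Phi\,Z_i\cdot Z_i=\chi'\,D^2a\,Z_i\cdot Z_i
\le\frac{|\zeta_i-\zeta_i'+\lambda D^2d(x)\zeta_i|^2}{|w|}+C|\lambda|+C_Kr\le C_Kr .
\]
The right side of \eqref{sum} equals $\sum_i(X\zeta_i\cdot\zeta_i+X'\zeta_i'\cdot\zeta_i')$. By \eqref{matrix}, it is at most $(n-1)(C_Kr+2\eta)$. This contradicts \eqref{sum} if $\Lambda>2(n-1)C_K$ and $\eta$ is small.

This proves \eqref{claim}, and with it the theorem. \hfill$\square$

\section{Appendix}

We use the following case of \cite[Theorem 3.2]{CIL}. Let $A,A'\subset\R^N$ be locally compact. Let $\Phi$ be of class $C^2$ near $(P,P')\in A\times A'$, and suppose that $\Phi|_{A\times A'}$ has a local minimum there. Then, for every $\eta'>0$, there are symmetric matrices $\tilde X,\tilde X'$ such that
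\[
(D_P\Phi,\tilde X)\in\overline J{}^{2,+}_A0(P),\qquad(D_{P'}\Phi,\tilde X')\in\overline J{}^{2,+}_{A'}0(P'),
\]
\[
\begin{pmatrix}\tilde X&0\\0&\tilde X'\end{pmatrix}\le D^2\Phi+\eta'(D^2\Phi)^2 .
\]
Here $\overline J{}^{2,+}_A0$ is the closure of the second order superjet of the zero function on $A$. As in the appendix of \cite{FIM}, we apply this result in space-time and keep the spatial blocks.

\begin{lemma}\label{ishii}
Let $A$ be an $\alpha$-flow and $A'$ a $(-\alpha)$-flow. Let $\Phi$ be of class $C^2$ and have a local minimum on $A\times A'$ at $(x,t,y,s)$, with $t,s>0$. For every $\eta>0$ there are symmetric $n\times n$ matrices $X,X'$ such that $(\Phi_t,D_x\Phi,X)$ satisfies $(S_\alpha)$ at $(x,t)$, $(\Phi_s,D_y\Phi,X')$ satisfies $(S_{-\alpha})$ at $(y,s)$, and
\begin{equation}\label{matrix}
\begin{pmatrix}X&0\\0&X'\end{pmatrix}\le D^2_{(x,y)}\Phi+\eta I .
\end{equation}
\end{lemma}

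\begin{proof}
Take $N=n+1$ and $\eta'$ small, and let $X,X'$ be the spatial blocks of $\tilde X,\tilde X'$. Restricting the matrix inequality to vectors with zero time components gives \eqref{matrix}.

Let $(p,Y)$ belong to the superjet of the zero function on $A$ at a point $P$ with positive time. For every $\eta''>0$, a quadratic polynomial with gradient $p$ at $P$ and Hessian $Y+\eta''I$ has a local minimum on $A$ at $P$. It therefore satisfies $(S_\alpha)$ there. Since $(S_\alpha)$ is closed under limits, it holds on the closure of the superjet. The same argument applies to $A'$.
\end{proof}

\end{document}
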